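\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}[1]{[\![#1]\!]}
\renewcommand{\epsilon}{\varepsilon}

\title{Recovering a Measured Tree from its Allelic Partition}
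\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Poissonian mutations on a real tree split the mass of the tree into
alleles. We ask whether the tree can be recovered from the masses of the alleles,
when nothing is known about who carries which.

We prove that a compact ultrametric tree with measured boundary and no simultaneous
branchings is determined by its mean allele frequency spectrum, seen as a function
of the mutation rate. A general measured real tree is not determined even by the
full laws of its allelic partitions, but it is always determined by their joint
laws at two coupled rates.

When the genealogy is random, the joint laws at $k$ coupled rates determine the law
of the genealogy of $k+1$ individuals, and in general not that of $k+2$. In
particular, Ewens' sampling formula does not characterize Kingman's coalescent,
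whereas the whole process of allelic partitions characterizes the law of any
exchangeable genealogy.

\bigskip
\noindent MSC2020 subject classifications: primary 05C05, 60J90; secondary 05C31,
54E45, 60G09, 60G55, 92D10.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{allelic partition} of a population groups together the individuals who
carry the same version of a gene. When mutations are neutral and each of them
creates a new allele, it is obtained by cutting the genealogical tree at the atoms
of a Poisson process. The theory has mostly gone from the tree to the partition.
Yet the partition is what is observed, and the tree is what one would like to know.
The goal of this paper is to go the other way. The difficulty is the absence of
labels: we see how large the alleles are, but not where they sit in the tree, nor
which of them is ancestral.

We work with a real tree carrying a probability measure $\ell$, which stands for
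the population. At mutation rate $\theta$ the allelic partition is denoted
$\Pi_\theta$, and the \emph{mean allele frequency spectrum} $\Lambda_\theta$ is the
intensity of the point process of the masses of its blocks. The partitions
$\Pi_\theta$ are coupled by adding mutations as $\theta$ grows. On a
non-recombining genome, $\theta$ is proportional to the length of the window that
is read, and coupled rates correspond to nested windows. Windows that do not
overlap give independent mutations on \emph{the same} tree. It therefore makes
sense to pose the problem for a fixed tree, as well as for a random one.

The direct problem starts with the sampling formula of Ewens \cite{Ewens}, which is
the law of $\Pi_\theta$ for Kingman's coalescent \cite{Kingman}. Asymptotic
counterparts are known for $\Lambda$-coalescents \cite{BG,BBL} and for splitting
trees \cite{Lambert,CL}. Our starting point is the work of Duchamps and Lambert
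\cite{DL}, who represent the measured boundary of a supercritical birth-death tree
as a coalescent point process, compute its mean spectrum, and study how its clonal
subtree varies with $\theta$. The process $(\Pi_\theta)_{\theta>0}$ appears in
\cite{BP,GP} for Kingman's coalescent. On the Brownian tree it is the fragmentation
of Aldous and Pitman \cite{AP}, and a single path of it is not enough to recover
the tree, see \cite{ADG}.

In population genetics, identifiability has mainly been studied within a given
model and from the expected site frequency spectrum, e.g.\ \cite{MFP,SKS}. Closer
to us is a line of work on the length $L_n$ of the subtree spanned by $n$ random
leaves. Greven, Pfaffelhuber and Winter \cite{GPW} used the \emph{joint} law of
$(L_n)_{n\ge2}$ as an invariant of ultrametric measure spaces. Evans and Lanoue
\cite{EL} proved that this joint law determines a finite tree within several
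classes, ultrametric trees among them, and Lin \cite{Lin} has recently
reconstructed finite trees from its three-dimensional marginals.

The problem also has a combinatorial side. For a finite tree with unit edges and
uniform mass on the vertices, the law of $\Pi_\theta$ is equivalent to the
$U$-polynomial of Noble and Welsh \cite{NW}, hence to the chromatic symmetric
function. Whether it determines the tree is Stanley's question \cite{Stanley},
which is still open (see \cite{OT}). The answer is positive for rooted trees, by
unique factorization \cite{GM,AMZ}, and negative for vertex-weighted trees
\cite{CS}.

Section \ref{sec:prelim} sets up the model. In Section \ref{sec:spectrum} we
consider compact ultrametric trees without simultaneous branchings, a class which
contains almost every realization of the trees of \cite{DL}. Theorem \ref{thm:one}
states that $\theta\mapsto\Lambda_\theta$ determines such a tree. Equivalently, the
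\emph{one-dimensional} marginals of $(L_n)$ are enough. No genericity is asked of
the masses or of the heights, and the tree may be infinite.

Section \ref{sec:two} deals with all measured real trees, with no assumption of
compactness, boundedness or ultrametricity. Theorem \ref{thm:two} states that the
two-dimensional marginals of $(\Pi_\theta)$ determine the tree, and that the
one-dimensional marginals do not. The idea is to read one block at rate $\theta$,
to read the rest of the population at a rate $\theta'>\theta$, and to continue the
result analytically to $\theta'=0$. This has the effect of rooting the tree at its
centroid. Corollary \ref{cor:U} gives the two-level version of Stanley's statement.

Section \ref{sec:random} is about random genealogies. Theorem \ref{thm:random}
shows that $k$ rates determine the law of the genealogy of $k+1$ individuals, and
that this count is exact, already for Kingman's coalescent. Corollary
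\ref{cor:levy} is the resulting uniqueness and continuity theorem.

One case is not settled here. We do not know whether the one-dimensional marginals
of $(\Pi_\theta)$ determine an ultrametric tree \emph{with} simultaneous
branchings; for such trees we need two rates. Stanley's question itself is not
settled either.

\section{Preliminaries and Construction}\label{sec:prelim}

\subsection{Measured Trees}

We refer to \cite{Evans} for real trees. We write $\spn{x,y}$ for the arc between
$x$ and $y$, and $\lambda$ for the length measure. Given a root $o$, the set of
descendants of $x$ is
\[S^o_x:=\{y:\ x\in\spn{o,y}\}.\]
For a fixed root, two such sets are either nested or disjoint.

\begin{definition}
A \textbf{measured tree} is a complete separable real tree $(\T,d)$ with a Borel
probability measure $\ell$, such that the arcs joining points of the support of
$\ell$ have a dense union. Two measured trees are \textbf{isomorphic} if there is a
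measure-preserving isometry from one onto the other.

The tree is \textbf{ultrametric} if some point, taken as the root, is at the same
distance from all points of the support. The support is then called the
\textbf{boundary}. The \textbf{height} of a point is its distance to the boundary
points descending from it, and a \textbf{node} is a point with at least two
branches of descendants.
\end{definition}

The density condition only removes parts of the tree which separate no two
individuals, such as a stem above the most recent common ancestor. We say that some
data \emph{determine} an object in a given class if two objects of the class with
the same data are isomorphic.

\subsection{Mutations}

Consider a Poisson point process on $(0,\infty)\times\T$ with intensity
$\dd\theta\otimes\lambda$, and let $M^\theta\subset\T$ be the set of locations of
the atoms whose first coordinate is at most $\theta$. Two points carry the same
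\textbf{allele} at rate $\theta$ if the arc between them avoids $M^\theta$. Let
$X=(X_i)_{i\ge1}$ be an independent i.i.d.\ sample from $\ell$. The \textbf{allelic
partition} $\Pi_\theta$ is the partition of $\N$ according to the alleles of the
$X_i$, and $\Pi^n_\theta$ is its restriction to $[n]=\{1,\dots,n\}$.

Throughout, $J$ is an arbitrary nonempty open subinterval of $(0,\infty)$.

\begin{definition}
The \textbf{$k$-rate sampling formula} is the family of the laws of
$(\Pi^n_{\theta_1},\dots,\Pi^n_{\theta_k})$, for $n\ge1$ and
$\theta_1<\dots<\theta_k$ in $J$.
\end{definition}

By exchangeability, it contains nothing more than the law of the sizes of the
blocks and of the way they are nested.

For $B\subset[n]$, let $\spn B$ be the subtree spanned by $(X_i)_{i\in B}$. For a
partition $\pi$ of $[n]$, set $F_\pi:=\bigcup_{B\in\pi}\spn B$, and write
$\Pi\succeq\pi$ if each block of $\pi$ lies in a block of $\Pi$.

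\begin{lemma}\label{lem:basic}
For $0=\theta_0<\theta_1<\dots<\theta_k$ and partitions $\pi_1,\dots,\pi_k$ of
$[n]$,
\begin{equation}\label{eq:basic}
\PP\big(\Pi^n_{\theta_j}\succeq\pi_j\ \text{for all }j\mid X\big)
=\exp\Big(-\sum_{j=1}^k(\theta_j-\theta_{j-1})\,
\lambda(F_{\pi_j}\cup\dots\cup F_{\pi_k})\Big).
\end{equation}
The conditional expectation of any function of
$(\Pi^n_{\theta_1},\dots,\Pi^n_{\theta_k})$ is a finite linear combination of these
quantities, with coefficients depending only on the function.
\end{lemma}

\begin{proof}
The event says that, for each $j$, the atoms with first coordinate in
$(\theta_{j-1},\theta_j]$ avoid $F_{\pi_j}\cup\dots\cup F_{\pi_k}$. The second
claim is M\"obius inversion on the $k$-th power of the partition lattice.
\end{proof}

The \textbf{mean allele frequency spectrum} is the measure on $(0,1]$ given by
\[\Lambda_\theta:=\E\sum_{R}\delta_{\ell(R)},\]
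where $R$ runs over the alleles of positive mass at rate $\theta$. Let $L_n$ be the
length of the subtree spanned by $X_1,\dots,X_n$. Computing in two ways the
probability that these points share their allele, we get
\begin{equation}\label{eq:moments}
\int q^n\,\Lambda_\theta(\dd q)=\E\big[\e^{-\theta L_n}\big],\qquad n\ge2.
\end{equation}

\section{The Frequency Spectrum of an Ultrametric Tree}\label{sec:spectrum}

In this section $\T$ is compact and ultrametric. There are then finitely many nodes
above any positive height, each with finitely many branches, and each branch has
positive mass. We say that $\T$ is \textbf{asynchronous} if its nodes have distinct
heights. Nodes of any degree are allowed.

\begin{theorem}\label{thm:one}
Among compact asynchronous ultrametric trees, $\T$ is determined by each of the
following.
\begin{enumerate}[(i)]
\item The mean spectra $\Lambda_\theta$, $\theta\in J$.
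\item The law of $L_n$ for each $n\ge2$.
\item The law of the number of segregating sites in a sample of size $n$, for each
$n\ge2$, at a single known rate $\theta>0$.
\end{enumerate}
If in addition $\T$ is binary, then it is determined among all compact ultrametric
trees.
\end{theorem}

\begin{remark}
The theorem applies to almost every realization of Kingman's coalescent, of a
$\Lambda$-coalescent coming down from infinity, and of a coalescent point process
with diffuse intensity and normalized mass. The formula of \cite{DL} averages the
spectrum over the tree; before averaging, the spectrum remembers all of the tree. A
time-dependent mutation measure $\theta\mu$ as in \cite{DL}, with $\mu$ diffuse and
of full support, is reduced to our setting by the change of heights
$h\mapsto\mu([0,h])$.
\end{remark}

\begin{remark}
The mean \emph{site} frequency spectrum does not have this property. Take five
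leaves of equal mass. At height $4$ split them into groups of $2$ and $3$, and at
height $3$ split the larger group into $1$ and $2$. The two remaining pairs can be
split at heights $2$ and $1$ in either order. The resulting trees are not
isomorphic, but they have the same clade sizes at every height.
\end{remark}

The proof goes down the tree one node at a time, by looking at samples of almost
maximal length. Extremal samples are also the tool of \cite{EL}, where the joint
law is available and ties are allowed.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:moments}, the data (i) give the Laplace transform of $L_n$ on an
interval, hence its law. The number of segregating sites is Poisson with random
mean $\theta L_n$, so (iii) also gives the law of $L_n$. We now assume (ii).

\paragraph{Heights and degrees.}
Let $a_1\ge a_2\ge\dots$ be the heights of the nodes, a node with $k$ branches
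being counted $k-1$ times, and the list being completed with zeros if it is finite.
Define $b_1\ge\dots\ge b_{n-1}\ge0$ in the same way for the sample of size $n$. For
$s>0$, the sample has more than $r$ ancestors just below height $s$ if and only if
$b_r\ge s$, and likewise for the population. Hence $b_r\le a_r$, and integrating
the number of ancestors gives
\begin{equation}\label{eq:Lmax}
L_n=b_1+\sum_{r<n}b_r\ \le\ L^*_n:=a_1+\sum_{r<n}a_r .
\end{equation}
Equality has positive probability, since all branches have positive mass. So the
numbers $L^*_n$, and with them the sequence $(a_r)$, are known.

This step holds for every compact ultrametric tree. The positive $a_r$ are distinct
exactly when the tree is binary and asynchronous, so the last sentence of the
theorem follows from the rest.

From now on $\T$ is asynchronous. We know the heights $h_1>h_2>\dots$ of its nodes
$v_1,v_2,\dots$ and their numbers of branches $k_1,k_2,\dots$ Let $V_j$ be the set
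of boundary points descending from $v_j$. Let $\cC_0$ be the trivial partition of
the boundary, and let $\cC_j$ be obtained from $\cC_{j-1}$ by splitting $V_j$ into
its $k_j$ \emph{children}. The number $N_j$ of sets in $\cC_j$ is known. Denote by
$e_r(j)$ the $r$-th elementary symmetric polynomial in the masses of the children
of $V_j$. Since $v_j$ is the only node of height $h_j$,
\begin{equation}\label{eq:e2}
\PP(L_2=2h_j)=2e_2(j).
\end{equation}
Call \emph{stage $j$} the nested partitions $\cC_0,\dots,\cC_j$ with their masses,
up to relabelling. We show that stage $j-1$ and the data determine stage $j$.

\paragraph{Position of the next node.}
There is nothing to locate if $j=1$, so let $j\ge2$. For $0\le i<j$, let $A_i$ be
the set of $\cC_i$ containing $V_j$. Fix $1\le i<j$, put $n=N_i+1$, and consider
the event
\[G:=\{L_n=L^*_{N_i}+h_j\}.\]
We have $b_{n-1}>h_j$ exactly when the sample falls in $n$ distinct sets of
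$\cC_{j-1}$, and then $L_n$ depends only on these sets. So
$\PP(G,\ b_{n-1}>h_j)$ can be computed from stage $j-1$.

If $b_{n-1}\le h_j$, then \eqref{eq:Lmax} gives $L_n\le L^*_{N_i}+h_j$, with
equality if and only if $b_r=a_r$ for all $r<N_i$ and $b_{n-1}=h_j$. This means
that the sample has one point in each set of $\cC_i$ other than $A_i$, and two
points in distinct children of $V_j$. Therefore
\[\PP(G)-\PP(G,\ b_{n-1}>h_j)=\frac{n!\;e_2(j)}{\ell(A_i)}\prod_{C\in\cC_i}\ell(C).\]
Together with \eqref{eq:e2}, this gives $\ell(A_i)$ for every $1\le i<j$, and of
course $\ell(A_0)=1$.

Now $v_i$ is an ancestor of $v_j$ if and only if $\ell(A_i)<\ell(A_{i-1})$. Let $i$
be the largest such index. Then $V_j=A_i$ is a child of $V_i$, of known mass, which
has not yet been split at stage $j-1$. Any two sets fitting this description are
exchanged by an automorphism of stage $j-1$. So $V_j$ is located.

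\paragraph{Masses of its children.}
Let $2\le r\le k_j$ and $n=N_{j-1}+r-1$. We have $L_n=L_n^*$ if and only if the
sample has one point in each set of $\cC_{j-1}$ other than $V_j$, and $r$ points in
distinct children of $V_j$. Thus
\[\PP(L_n=L^*_n)=n!\;e_r(j)\prod_{C\in\cC_{j-1},\,C\ne V_j}\ell(C).\]
As $e_1(j)=\ell(V_j)$, all the $e_r(j)$ are known, and so are the masses of the
children. This determines stage $j$.

\paragraph{Conclusion.}
Two trees with the same data thus have isomorphic stages for all $j$. For each $j$
there are finitely many isomorphisms, so K\"onig's lemma provides a compatible
sequence of them. By compactness, boundary points correspond bijectively to
decreasing sequences of sets $C_j\in\cC_j$, and two points first separated by
$\cC_j$ are at distance $2h_j$. We obtain an isometry between the boundaries, which
preserves the measure and extends to the trees.
\end{proof}

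\section{The Allelic Partition at Two Rates}\label{sec:two}

We now turn to arbitrary measured trees. The mass may be carried by the leaves, by
the skeleton or by both.

\begin{theorem}\label{thm:two}
~\begin{enumerate}[(i)]
\item Every measured tree is determined by its two-rate sampling formula. It is
even enough to know the law of $(\Pi_\theta,\Pi_{\theta'})$ for one $\theta\in J$
and all larger $\theta'\in J$.
\item There are two non-isomorphic trees, each with nine leaves and the uniform
measure on them, for which $\Pi_\theta$ has the same law for every $\theta>0$.
\end{enumerate}
\end{theorem}

Fix $\theta\in J$. A \textbf{first mutation} from a point $o$ is an $x\in M^\theta$
such that $\spn{o,x}$ contains no other point of $M^\theta$. Let $\mathcal F_o$ be
the set of first mutations from $o$, and define a point measure on $(0,1]$ by
\[\cM_o:=\sum_{x\in\mathcal F_o,\ \ell(S^o_x)>0}\delta_{\ell(S^o_x)}.\]
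These are the masses of the subtrees that hang from the clonal subtree of $o$. The
subtrees are disjoint, so at most $1/\epsilon$ atoms lie in $[\epsilon,1]$.

A \textbf{centroid} is a point $x$ such that each component of $\T\setminus\{x\}$
has mass at most $1/2$. By Lemma \ref{lem:centroid}, the centroids form an arc
$\spn{a,b}$, possibly reduced to a point. We will show that the data determine the
law of $\cM_o$ when $o$ is the midpoint of this arc, and then that this law
determines the tree.

\subsection{Extrapolation to Rate Zero}

Let $n$ be odd, and let $\ell_n$ be the empirical measure of $X_1,\dots,X_n$. It
has a unique centroid $c_n$, and $\ell_n(S^{c_n}_x)<1/2$ for all $x\neq c_n$. Let
$g$ be a real function on $\{0,\dots,n\}$ with
\[g(0)=1,\qquad g(m)=0\quad\text{for }m>n/2 .\]
For $\theta'>\theta$, consider the following function of
$(\Pi^n_\theta,\Pi^n_{\theta'})$:
\[Y(\theta'):=\sum_{A\in\Pi^n_\theta}
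\Bigg(\prod_{B\in\Pi^n_{\theta'},\ B\cap A=\varnothing}g(|B|)
-\prod_{B\in\Pi^n_{\theta'}}g(|B|)\Bigg).\]

\begin{prop}\label{prop:extra}
The map $\theta'\mapsto\E[Y(\theta')]$ extends to a function which is analytic on
$\{\operatorname{Re}\theta'>0\}$ and continuous on
$\{\operatorname{Re}\theta'\ge0\}$. Its value at $0$ is
\begin{equation}\label{eq:extra}
\E\prod_{x\in\mathcal F_{c_n}}g\big(n\ell_n(S^{c_n}_x)\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}, $\psi(\theta'):=\E[Y(\theta')\mid X]$ is a linear
combination, with coefficients depending only on $n$ and $g$, of the functions
\[\exp\big(-\theta\lambda(F_\pi\setminus F_{\pi'})-\theta'\lambda(F_{\pi'})\big).\]
So $\psi$ extends to an entire function, bounded by a deterministic constant on
$\{\operatorname{Re}\theta'\ge0\}$. By dominated convergence, $\E[\psi]$ is the
required extension. It remains to compute $\psi(0)$.

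We argue conditionally on $X$. Let $\tau$ be the tree spanned by $X_1,\dots,X_n$,
rooted at $c_n$, and for $x\in\tau$ let $I_x:=\{i\le n:X_i\in S_x^{c_n}\}$. For
$I\subset[n]$, set
\[U_I(\theta'):=\E\Big[\prod_{B\in\Pi_{\theta'}|_I}g(|B|)\ \Big|\ X\Big].\]
By Lemma \ref{lem:basic} this function is entire, and $U_I(0)=g(|I|)$. For
$x\in\tau$, set
\[R_x(\theta'):=\E\Big[\prod_yU_{I_y}(\theta')\ \Big|\ X\Big],\]
where $y$ runs over the first points of $M^\theta\cap\tau$ met among the strict
descendants of $x$. This function is entire too. Indeed, the nonempty sets $I_y$
form one of finitely many families, whose probabilities do not involve $\theta'$.

In $Y(\theta')$ we may let $A$ run over all components of $\tau\setminus M^\theta$,
since a component without sample points contributes $0$. One component contains
$c_n$, and each of the others lies just beyond a unique $x\in M^\theta\cap\tau$.
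Given such a component and its extremities, the points of $M^{\theta'}$ in the
subtrees attached to it form independent Poisson processes of rate $\theta'$. The
Mecke formula \cite[Theorem 4.1]{LP} then gives, for $\theta'>\theta$,
\begin{equation}\label{eq:mecke}
\psi(\theta')=R_{c_n}(\theta')-U_{[n]}(\theta')
+\theta\int_\tau\big(R_x(\theta')-U_{I_x}(\theta')\big)\,
U_{[n]\setminus I_x}(\theta')\,\lambda(\dd x).
\end{equation}
The tree $\tau$ has finite length, so both sides are entire and \eqref{eq:mecke}
holds at $\theta'=0$. There $U_{[n]}(0)=g(n)=0$, and
$U_{[n]\setminus I_x}(0)=g(n-|I_x|)=0$ for $x\ne c_n$, because $|I_x|<n/2$. Hence
$\psi(0)=R_{c_n}(0)$. First mutations outside $\tau$ contribute a factor $g(0)=1$
to \eqref{eq:extra}, which concludes the proof.
\end{proof}

\subsection{Rooting at the Centroid}

\begin{prop}\label{prop:centroid}
Let $o$ be the midpoint of the arc of centroids $\spn{a,b}$. The laws of
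$(\Pi_\theta,\Pi_{\theta'})$, for $\theta'\in J$ larger than $\theta$, determine
the law of $\cM_o$.
\end{prop}

\begin{proof}
Let $f:[0,1/2]\to[0,1]$ be continuous and equal to $1$ on some interval
$[0,\epsilon]$. We apply Proposition \ref{prop:extra} with $g(m)=f(m/n)$ for
$m<n/2$. By uniqueness of analytic continuation, the data determine
\eqref{eq:extra}. We first show that, as $n\to\infty$ along odd integers,
\eqref{eq:extra} converges to
\begin{equation}\label{eq:limit}
\frac12\sum_{z=a,b}\E\prod_{x\in\mathcal F_z}f\big(\ell(S^z_x)\big),
\end{equation}
where the sum has two terms even if $a=b$.

For a fixed root $z$, the sets $S^z_x$ are nested or disjoint, so they shatter no
three points. The uniform law of large numbers of Vapnik and Chervonenkis \cite{VC}
gives
\begin{equation}\label{eq:VC}
\sup_x\big|\ell_n(S_x^z)-\ell(S_x^z)\big|\longrightarrow0\qquad\text{a.s.}
\end{equation}
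(By monotone limits, the supremum can be taken over a countable set.)

Fix $\eta>0$. The sets $S^o_x$ with $x$ at distance $\eta$ from $\spn{a,b}$ are
disjoint, and by Lemma \ref{lem:centroid} each has mass less than $1/2$. So their
masses have a supremum less than $1/2$. If $c_n$ is at distance at least $\eta$
from $\spn{a,b}$, then it lies in one of these sets, whose empirical mass must then
exceed $1/2$. By \eqref{eq:VC}, the distance from $c_n$ to $\spn{a,b}$ tends to $0$
a.s.

If $a=b$, set $z_n=a$. Otherwise the disjoint sets $S^b_a$ and $S^a_b$ both have
mass $1/2$. Exactly one of them contains a majority of the sample, each with
probability $1/2$, and $c_n$ lies in that one. We set $z_n=a$ in the first case and
$z_n=b$ in the second. In all cases $d(c_n,z_n)\to0$. Hence, with probability
tending to $1$, there is no mutation on $\spn{c_n,z_n}$, and then the first
mutations from $c_n$ and from $z_n$ are the same, with the same descendants.

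For $z\in\{a,b\}$, finitely many $x\in\mathcal F_z$ have
$\ell(S^z_x)>\epsilon/2$. By \eqref{eq:VC}, all the others eventually have
$\ell_n(S^z_x)\le\epsilon$. Therefore
\[\prod_{x\in\mathcal F_z}f\big(\ell_n(S^z_x)\wedge\tfrac12\big)\longrightarrow
\prod_{x\in\mathcal F_z}f\big(\ell(S^z_x)\big)\qquad\text{a.s.}\]
The limit depends only on the mutations, which are independent of $z_n$. Bounded
convergence gives \eqref{eq:limit}.

Since $f$ is arbitrary, we know the law of $\cM_z$ when $z$ is chosen uniformly in
$\{a,b\}$. By Lemma \ref{lem:centroid}, $\cM_z$ has an atom at $1/2$ with
probability $1-q$, where $q=\e^{-\theta d(a,b)}$. If $q=1$, then $z=o$ and we are
done. Otherwise, let $\mathcal A$ and $\mathcal B$ be the independent point
measures produced by the first mutations in $S^b_a$ from $a$, and in $S^a_b$ from
$b$. Let $\mathcal D$ be one of the two, chosen uniformly. Then
\[\cM_z=\begin{cases}\mathcal A+\mathcal B&\text{with probability }q,\\
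\mathcal D+\delta_{1/2}&\text{with probability }1-q,\end{cases}\]
and the two cases are told apart by the atom at $1/2$. So $q$ and the laws of
$\mathcal A+\mathcal B$ and of $\mathcal D$ are known. Finally, $\cM_o$ is the
mixture of $\mathcal A+\mathcal B$, $\mathcal D+\delta_{1/2}$ and $2\delta_{1/2}$
with respective weights $q$, $2\sqrt q(1-\sqrt q)$ and $(1-\sqrt q)^2$.
\end{proof}

\subsection{Rooted Trees}

The next statement adapts to real trees the factorization argument used for finite
rooted trees in \cite{GM,AMZ}.

\begin{prop}\label{prop:rooted}
For any $o\in\T$, the law of $\cM_o$ determines the rooted measured tree
$(\T,o,\ell)$.
\end{prop}

\begin{proof}
Write $S_x=S^o_x$, fix $\epsilon\in(0,1]$, and let
$\T_\epsilon:=\{x:\ell(S_x)\ge\epsilon\}$. By Lemma \ref{lem:glue}, this is a
finite tree, and it suffices to determine it together with the function
$x\mapsto\ell(S_x)$. Its vertices are $o$, its leaves and its branching points, so
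each edge has either no child edge or at least two.

For an edge $e$ of length $l_e$ and $0<r\le l_e$, let $m_e(r):=\ell(S_x)$, where
$x$ is the point of $e$ at distance $r$ from the end closest to $o$. The function
$m_e$ is nonincreasing and left-continuous. Let $\kappa_e$ be the image by $m_e$ of
the measure $\theta\e^{-\theta r}\dd r$ on $(0,l_e]$.

For a bounded measurable $f$ on $[\epsilon,1]$, let $\Phi(f)$ be the expected
product of the values of $f$ at the atoms of $\cM_o$ in $[\epsilon,1]$. These atoms
come from the first mutations in $\T_\epsilon$, so
\begin{equation}\label{eq:rec}
\Phi=\prod_{e\text{ issued from }o}\Phi_e,\qquad
\Phi_e(f)=\kappa_e(f)+\e^{-\theta l_e}\prod_{e'\text{ child of }e}\Phi_{e'}(f).
\end{equation}
Here $\Phi_e$ is the generating functional of the point measure $\cM_e$ produced by
$e$ and the edges descending from it.

When two trees are compared, finitely many linear forms $f\mapsto\kappa_e(f)$ are
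involved. A basis of their span is a family of algebraically independent functions
of $f$. So \eqref{eq:rec} takes place in a polynomial ring over $\R$, where
factorization is unique.

We claim that each $\Phi_e$ is irreducible. If $e$ has no child, $\Phi_e$ has
degree one. Otherwise, let $u_e$ be the maximum of $m_{e'}(0+)$ over the children
$e'$ of $e$. There are at least two children, each of mass at least $\epsilon$, so
$\kappa_e$ is carried by $[u_e+\epsilon,1]$. The measures attached to the edges
descending from $e$ are carried by $[\epsilon,u_e]$, so $\kappa_e$ is not in their
span. In a suitable basis, $\Phi_e$ is therefore one variable plus a polynomial in
the others, which proves the claim.

As $\Phi_e(1)=1$, the functional $\Phi$ determines the multiset of its factors
$\Phi_e$, hence the laws of the corresponding $\cM_e$. The edge $e$ has no child if
and only if $\cM_e$ has a.s.\ at most one atom, and in that case $\kappa_e$ is the
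intensity of $\cM_e$. Otherwise, $u_e$ is the essential supremum of the largest
atom of $\cM_e$ on the event that there are at least two atoms. Moreover, $e$
carries a mutation exactly when $\cM_e$ has an atom above $u_e$. This identifies
$\kappa_e$ and, by conditioning on the complementary event, the product
$\prod_{e'}\Phi_{e'}$.

In both cases, the total mass of $\kappa_e$ gives $l_e$, and then $\kappa_e$ gives
the monotone left-continuous function $m_e$. We conclude by induction on the number
of edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}, (i)]
Combine Propositions \ref{prop:centroid} and \ref{prop:rooted}.
\end{proof}

\subsection{Link with the $U$-Polynomial}

The second part of the theorem rests on a known pair of weighted paths
\cite[Section 5.4]{CS}, related to equalities between ribbon Schur functions
\cite{BTW}.

\begin{proof}[Proof of Theorem \ref{thm:two}, (ii)]
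Take two paths with four unit edges, whose vertices carry $(1,2,1,3,2)$ and
$(1,3,2,1,2)$ individuals. Removing one, two or three edges in all possible ways
gives, for both paths, the following lists of block sizes:
\begin{gather*}
81,\ 72,\ 63,\ 54;\qquad 621,\ 621,\ 531,\ 531,\ 432,\ 432;\\
5211,\ 4221,\ 3321,\ 3321.
\end{gather*}
The cases of zero and four edges are clear. So the block sizes of the nine
individuals have the same law on both paths, for every $\theta$.

Now move each individual to the end of its own pendant edge of length $1$. This
turns individuals into singletons independently with probability $1-\e^{-\theta}$,
so the laws still agree. Each tree has exactly one leaf at distance $2$ from the
nearest branching point. That point has degree $4$ in the first tree and $5$ in the
second, so the trees are not isometric.
\end{proof}

Let $G=(V,E)$ be a finite tree. The $U$-polynomial of $G$ counts the sets
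$E_1\subset E$ according to the sizes of the components of $(V,E_1)$. Define the
\textbf{type} of a pair $E_2\subset E_1\subset E$ as follows: for each component of
$(V,E_1)$, take the multiset of the sizes of the components of $(V,E_2)$ inside it,
and form the multiset of these multisets.

\begin{corollary}\label{cor:U}
A finite tree is determined by the number of pairs $E_2\subset E_1\subset E$ of
each type.
\end{corollary}

\begin{proof}
Give unit length to the edges and equal mass to the vertices. The probability that
$E_1$ and $E_2$ are the sets of edges without mutation at rates $\theta$ and
$\theta'$ depends only on $|E|$, $|E_1|$ and $|E_2|$, which are functions of the
type. So the counts determine the two-rate sampling formula, and Theorem
\ref{thm:two} applies.
\end{proof}

\section{Random Genealogies}\label{sec:random}

\subsection{The Number of Rates}

\begin{definition}
A \textbf{genealogy} is an exchangeable random symmetric array
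$H=(H_{ij})_{i,j\in\N}$ with values in $[0,\infty)$, such that $H_{ii}=0$ and
$H_{ij}\le\max(H_{im},H_{mj})$ for all $i,j,m$.
\end{definition}

We think of $H_{ij}$ as the height of the most recent common ancestor of $i$ and
$j$. This covers samples from any random ultrametric measured tree, and any
exchangeable coalescent in which all pairs merge, Markovian or not. The individuals
$1,\dots,n$ sit at the leaves of a finite ultrametric tree, with
$d(i,j)=2H_{ij}$. Mutations are set on it as before, and Lemma \ref{lem:basic}
holds conditionally on $H$. The sampling formulae are now averaged over $H$.

\begin{theorem}\label{thm:random}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item The $k$-rate sampling formula of a genealogy determines the law of
$(H_{ij})_{i,j\le k+1}$. The sample size $k+1$ is sufficient for this.
\item There is a genealogy with the same $k$-rate sampling formula as Kingman's
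coalescent, for all sample sizes and all positive rates, but with a different law
of $(H_{ij})_{i,j\le k+2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, part (ii) gives a genealogy other than Kingman's which obeys Ewens'
formula at every rate. Gnedin and Pitman \cite{GP} constructed a fragmentation
process with Ewens marginals which differs from the one derived from Kingman's
coalescent. The point here is that the example is itself produced by a tree with
Poissonian mutations.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:random}, (i)]
Let $n=k+1$. A \emph{chain} $c$ is a sequence $\pi_1,\dots,\pi_n$ of partitions of
$[n]$, where $\pi_1$ has one block and $\pi_{j+1}$ is obtained from $\pi_j$ by
splitting a block $B_j$ into $B'_j$ and $B''_j$. The sets $F_{\pi_j}$ decrease, so
\eqref{eq:basic} gives the joint Laplace transform of
$(\lambda(F_{\pi_j}))_{j\le k}$ on an open set. Hence we know the joint law of
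\[\delta_j:=\lambda(F_{\pi_j})-\lambda(F_{\pi_{j+1}}),\qquad 1\le j\le k.\]
Define $\hat h(\{i\}):=0$ and, recursively,
\[\hat h(B_j):=\tfrac12\big(\delta_j+\hat h(B'_j)+\hat h(B''_j)\big).\]
Let $E_c$ be the event that the following two conditions hold.
\begin{itemize}
\item For some $r\in\{0,\dots,k\}$, we have $\delta_j>0$ for $j\le r$ and
$\delta_j=0$ for $j>r$.
\item For all $j$, we have $\hat h(B_j)\ge\max(\hat h(B'_j),\hat h(B''_j))$.
\end{itemize}

We claim that on $E_c$,
\begin{equation}\label{eq:decode}
H_{ii'}=\hat h(B_j)\qquad\text{for all }j,\ i\in B_j',\ i'\in B''_j .
\end{equation}
Let $j\le r$, and suppose that the blocks of $\pi_j$ span disjoint subtrees, which
is true for $j=1$. If $\spn{B'_j}$ and $\spn{B''_j}$ met, their union would be
$\spn{B_j}$ and $\delta_j$ would vanish. So they are disjoint, and $\delta_j$ is
the length of the arc joining them. By induction this holds for all $j\le r$. Also
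$\lambda(F_{\pi_{r+1}})=0$, so \eqref{eq:decode} holds for $j>r$, both sides being
zero.

We proceed by descending induction on $j\le r$. Let $x'$ and $x''$ be the most
recent common ancestors of $B'_j$ and of $B''_j$. By the induction hypothesis their
heights are $h'=\hat h(B'_j)$ and $h''=\hat h(B''_j)$. If neither is an ancestor of
the other, let $h$ be the height of their most recent common ancestor. Then
$\delta_j=2h-h'-h''$, so $\hat h(B_j)=h$ and \eqref{eq:decode} holds.

Otherwise, say $x'$ is an ancestor of $x''$. The joining arc goes up from $x''$ to
a point $y\in\spn{B'_j}$ of some height $h\le h'$. Then $\delta_j=h-h''$ and
$\hat h(B_j)=(h+h')/2$. The second condition in $E_c$ forces $h=h'$, that is
$y=x'$. So $x'$ is the most recent common ancestor of every pair in
$B'_j\times B''_j$, and \eqref{eq:decode} holds again.

Next, the events $E_c$ cover the probability space. Given $H$, write $h(B)$ for the
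height of the common ancestor of a set $B$. As long as some block has $h(B)>0$,
split it into one class $B''$ of the relation $H_{ii'}<h(B)$ and the remainder
$B'$. Then finish the chain arbitrarily. At each step of the first kind, the two
spans are disjoint and joined by an arc of length $2h(B)-h(B')-h(B'')>0$. Hence
$\hat h=h$ for this chain, and $E_c$ holds.

Each $E_c$ has the form $\{(H_{ij})_{i,j\le n}\in W_c\}$ for a Borel set $W_c$. It
is also defined in terms of $(\delta_j)$, and on it the array is a function of
$(\delta_j)$ by \eqref{eq:decode}. So the law of the array is known on each $W_c$,
and these finitely many sets cover all its possible values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}, (ii)]
In Kingman's coalescent, let $\mathcal K_b$ be the state with $b$ blocks and $T_b$
the time spent in it, for $b\ge2$. The $T_b$ are independent exponential variables,
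independent of $(\mathcal K_b)$ \cite{Kingman}. We only change the law of the
vector $T=(T_2,\dots,T_{k+2})$, whose density $p$ is continuous and positive on
$(0,\infty)^{k+1}$.

Let $\mathcal V=\{0,\dots,k+2\}^{k+1}$. For each $k$-tuple of elements of
$\mathcal V$, choose a nonzero vector $v\in\R^{k+1}$ orthogonal to all of them. Let
$\varphi\ge0$ be smooth, nonzero and compactly supported in $(0,\infty)^{k+1}$, and
apply to it all the chosen directional derivatives:
\[\sigma:=\Big(\prod_v\partial_v\Big)\varphi .\]
Integration by parts gives, for $w_1,\dots,w_k\in\mathcal V$ and smooth $G$,
\begin{equation}\label{eq:kill}
\int\sigma(t)\,G\big(\langle w_1,t\rangle,\dots,\langle w_k,t\rangle\big)\,\dd t=0 .
\end{equation}
In particular $\int\sigma=0$, so $p+\eta\sigma$ is a probability density for small
$\eta>0$. Giving this density to $T$, and keeping it independent of the other
ingredients, defines a new genealogy.

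Any union of sets $F_\pi$ has length $\sum_bw(b)T_b$, where
$w(b)\in\{0,\dots,b\}$ is the number of lineages of level $b$ that it contains.
These numbers depend only on $(\mathcal K_b)$. So, conditionally on all the other
ingredients, \eqref{eq:basic} depends on $T$ through $k$ linear forms with
coefficients in $\mathcal V$. By \eqref{eq:kill}, the $k$-rate sampling formula is
unchanged.

Now let $n=k+2$, and let $D_m$ be the time during which $[n]$ has exactly $m$
ancestors. For $s=(s_2,\dots,s_n)\in(0,\infty)^{k+1}$, consider
$Z=\exp(-\sum_{m=2}^n s_mD_m)$. Let $O$ be the event that $1,\dots,n$ lie in
distinct blocks of $\mathcal K_n$; it has positive probability. Outside $O$, the
variable $Z$ depends on $T$ only through $D_2,\dots,D_{n-1}$, so \eqref{eq:kill}
applies. On $O$, we have $Z=\e^{-\langle s,T\rangle}Z'$ with
$Z'=\exp(-s_n\sum_{b>n}T_b)$. The expectation of $Z$ is therefore changed by
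\[\eta\,\E[Z'\mathbf 1_O]\,\prod_v\langle v,s\rangle
\int\e^{-\langle s,t\rangle}\varphi(t)\,\dd t,\]
which is nonzero when $s$ avoids finitely many hyperplanes. As $Z$ is a function of
$(H_{ij})_{i,j\le n}$, the law of this array has changed.
\end{proof}

\subsection{Uniqueness and Convergence}

The process of allelic partitions thus plays the role of a Laplace transform for
genealogies.

\begin{corollary}\label{cor:levy}
The law of $(\Pi_\theta)_{\theta\in J}$ determines the law of the genealogy.
Furthermore, genealogies $H^{(N)}$ converge to a genealogy $H$ in
finite-dimensional distributions if and only if, for every $k$, their $k$-rate
sampling formulae converge to that of $H$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:random} (i) for all $k$. The lengths in
\eqref{eq:basic} are continuous functions of $(H_{ij})_{i,j\le n}$, being integrals
over $s$ of numbers of lineages which depend only on the partition
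$\{H_{ij}\le s\}$. This proves the direct implication.

Conversely, if the sampling formulae converge, then
$\E[\e^{-2\theta H^{(N)}_{12}}]\to\E[\e^{-2\theta H_{12}}]$ for $\theta\in J$. Any
limit in law of $H^{(N)}_{12}$ on $[0,\infty]$ has the same Laplace transform as
$H_{12}$, so it is a.s.\ finite. By exchangeability the arrays $H^{(N)}$ are tight.
Every limit point is a genealogy with the same sampling formulae as $H$, hence with
the same law.
\end{proof}

Ultrametricity cannot be dropped from this corollary.

\begin{prop}
There are two random measured trees with different laws for which the whole process
$(\Pi_\theta)_{\theta>0}$ has the same law.
\end{prop}

\begin{proof}
Take a tree with nine vertices, unit edges and uniform mass on the vertices. As
$\theta$ grows, a block of $m$ vertices splits in two at rate $m-1$, at a uniform
edge, independently of the other blocks. The successive splits define an unordered,
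unlabelled rooted binary tree with nine leaves. Given this binary tree, the law of
$(\Pi_\theta)$ does not depend on the original tree.

There are $47$ unlabelled trees with nine vertices, and only $46$ such binary trees
\cite{OEIS}. So the linear map from signed measures on the former to signed
measures on the latter has a nonzero element in its kernel. This element has total
mass zero, and its normalized positive and negative parts are the required laws.
\end{proof}

\appendix
\section{Appendix}

We use twice the following observation. Fix a root and $\epsilon>0$. A totally
ordered set of points $x$ with $\ell(S_x)\ge\epsilon$ is bounded, since otherwise
the sets $S_x$ would decrease to the empty set. By completeness it has a supremum
$y$, and $\ell(S_y)\ge\epsilon$ by continuity from above.

\subsection{Centroids}

\begin{lemma}\label{lem:centroid}
The centroids of a Borel probability measure $\ell$ on a complete separable real
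tree form an arc $\spn{a,b}$, possibly reduced to a point. If $o$ is a centroid and
$x\ne o$, then $\ell(S^o_x)\le1/2$, with equality if and only if $x$ is a centroid.
In particular, $\ell(S^a_b)=\ell(S^b_a)=1/2$ if $a\ne b$.
\end{lemma}

\begin{proof}
Choose any root. The points $x$ with $\ell(S_x)>1/2$ are totally ordered; let $z$
be their supremum. Then $\ell(S_z)\ge1/2$. Each component of $S_z\setminus\{z\}$ is
an increasing union of sets $S_x$ of mass at most $1/2$. So $z$ is a centroid.

Now let $o$ be any centroid and $x\neq o$. The set $S^o_x$ lies in a component of
$\T\setminus\{o\}$, so its mass is at most $1/2$. Its complement is a component of
$\T\setminus\{x\}$, so $x$ is a centroid if and only if $\ell(S_x^o)=1/2$. The
points satisfying this equality lie in at most two components of
$\T\setminus\{o\}$. In each of these they are totally ordered, they include their
supremum, and they include their ancestors other than $o$. Together with $o$, they
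form an arc.
\end{proof}

\subsection{Exhaustion by Finite Trees}

\begin{lemma}\label{lem:glue}
In a rooted measured tree $(\T,o,\ell)$, the set
$\T_\epsilon=\{x:\ell(S_x)\ge\epsilon\}$ is a union of at most $1/\epsilon$ arcs
issued from $o$. Let $(\T',o',\ell')$ be another rooted measured tree. Suppose that
for every $\epsilon\in(0,1]$ there is an isometry from $\T_\epsilon$ onto
$\T'_\epsilon$ preserving the root and the masses of the sets of descendants. Then
the two rooted measured trees are isomorphic.
\end{lemma}

\begin{proof}
Each point of $\T_\epsilon$ is an ancestor of a maximal point of $\T_\epsilon$.
Distinct maximal points have disjoint sets of descendants, which proves the first
claim.

For each $m\ge1$ there are finitely many isometries as in the statement for
$\epsilon=1/m$, and they restrict to one another. K\"onig's lemma gives a single
isometry $\phi$ from $\bigcup_m\T_{1/m}$ onto $\bigcup_m\T'_{1/m}$. If $y$ is in
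the support of $\ell$ and $x$ is a strict ancestor of $y$, then $S_x$ is a
neighborhood of $y$ and has positive mass. So these unions are dense, and $\phi$
extends to an isometry from $\T$ onto $\T'$.

The measures $\ell$ and $\ell'\circ\phi$ agree on the sets $S_x$, which form a
$\pi$-system together with $\varnothing$. It remains to see that these sets
generate the Borel $\sigma$-field. Let $D$ be a countable set containing $o$ and
dense in every nontrivial arc. The most recent common ancestor of $x$ and $y$ is at
distance $\sup\{d(o,w):w\in D,\ x,y\in S_w\}$ from $o$. It follows that every map
$y\mapsto d(x,y)$ is measurable with respect to the sets $S_w$, as required.
\end{proof}

\end{document}
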